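\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\U}{\mathbb{D}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Characterization and Rigidity of Infinite Ideal Polyhedra with Arbitrary Dihedral Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rivin determined the dihedral angles of finite ideal polyhedra in hyperbolic 3-space and asked for an infinite version of his theorem. We give necessary and sufficient conditions on the angles of a one-ended ideal polyhedron whose vertices accumulate at a point, or along a circle, and we prove that the angles determine the polyhedron. No bound on angles or degrees is assumed. Rivin's own conditions are not sufficient in general, but they are sufficient when the dual metric is complete. We also prove an existence theorem for polyhedra with any number of ends.
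\end{abstract}

\tableofcontents

\section{Introduction}
\setcounter{theorem}{-1}
This paper determines which dihedral angles occur for a one-ended ideal polyhedron in $\mathbb H^3$ whose vertices accumulate at one point or along one circle.

For finite polyhedra, such questions go back to Cauchy's rigidity theorem and to Steiner's problem on inscribable polyhedra. The ideal case was settled by Rivin. To state his theorem, let $\cD=(V,E,F)$ be a locally finite cellular decomposition of a domain in the sphere. We always assume that its 1-skeleton $G$ is simple with degrees at least three, that each face is bounded by a cycle, and that two faces meet in at most one vertex or one edge. Our polyhedra are \emph{dual} to $\cD$, so $V$ indexes their faces and $F$ their ideal vertices. We regard the prescribed exterior dihedral angle $\theta_e\in(0,\pi)$ as the \emph{length} of the edge $e$. This makes $G$ a metric graph, with distance $d$. The total length of a set $\gamma$ of edges is $\theta(\gamma)$. Paths and cycles are simple.

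\begin{theorem}[Rivin \cite{Ri96}]\label{rivin}
Let $\cD$ be a finite decomposition of the sphere. There is a convex ideal polyhedron dual to $\cD$ with exterior dihedral angles $\theta$ if and only if
\begin{itemize}
\item[(C1)] the boundary of every face has length $2\pi$;
\item[(C2)] every other cycle has length greater than $2\pi$.
\end{itemize}
The polyhedron is unique up to isometry.
\end{theorem}

Rivin asked for an extension to infinitely many vertices of finite degree \cite{Ri96}, and later raised the type and rigidity problems \cite{Ri03}. An \emph{infinite ideal polyhedron} (IIP) is the convex hull of an infinite set $Z\subset\mathbb S^2$ of isolated points. It \emph{realizes} $(\cD,\theta)$ if $Z$, with the edges and faces through its points, is dual to $\cD$ and has exterior angles $\theta$. Following \cite{GHYZ,GYZ}, it is \emph{parabolic} (PIIP) if $Z$ has just one accumulation point. It is \emph{half-infinite} (HIIP) if $Z$ lies in an open round disk and accumulates exactly on the boundary circle.

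Ge, Hua, Yu and Zhou \cite{GHYZ} used a combinatorial Ricci flow to obtain sufficient conditions for existence, by way of circle patterns that may overlap themselves. The strongest results known to us concern decompositions of the plane. Ge, Yu and Zhou \cite{GYZ} proved that (C1) and (C2) yield an IIP when $\inf\theta>0$. Assuming also that $G$ has bounded degree and that (C2) holds with a uniform gap, they obtained a PIIP or an HIIP according to the vertex extremal length (VEL) type of $G$. B\"ucking \cite{Bu} proved uniqueness of HIIP in general, and of PIIP when $\inf\theta>0$; see also \cite{GYZ}. These works build on those of He and Schramm \cite{He,HS}. For trivalent polyhedra see \cite{GJYZ}, and for rigidity with respect to the induced metric see \cite{LLR}.

We remove all these hypotheses. This requires conditions that take account of infinite paths. A \emph{ray} is a one-sided infinite path in $G$, and a \emph{line} is a two-sided one. A \emph{tip} is a class of rays of finite length, two rays being equivalent if they share a tail. Fix any $\rho\in(0,\pi/4]$. The \emph{energy} of a measure $\mu$ on the metric graph is
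\[
\cE(\mu)=(\mu\times\mu)\{(x,y):d(x,y)\le\rho\}.
\]
The energy of a random ray is the energy of its expected length measure. It is the expected amount of time that two independent copies spend near each other.

For $A\subset F$, let $\delta A$ be the set of edges with exactly one adjacent face in $A$. Connectedness of $A$ refers to adjacency across edges. A ray \emph{frequents} $A$ if infinitely many of its edges have both adjacent faces in $A$.

\begin{definition}
A set $A\subset F$ is \emph{transient} if it is frequented by three different tips, or if some random ray of finite energy almost surely has infinite length and frequents $A$. Otherwise $A$ is \emph{recurrent}.
\end{definition}

These notions depend only on $(\cD,\theta)$ and $\rho$. The results below hold for every choice of $\rho$.

\begin{theorem}[Characterization of PIIP]\label{par}
Let $\cD$ be a decomposition of the plane and $\theta\in(0,\pi)^E$. A PIIP realizes $(\cD,\theta)$ if and only if \textup{(C1)} holds and
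\begin{itemize}
\item[(1)] for each edge $e$, the infimum of the lengths of the cycles through $e$ that do not bound a face is greater than $2\pi$;
\item[(2)] every line has length greater than $\pi$;
\item[(3)] $F$ is recurrent.
\end{itemize}
The PIIP is unique up to isometry.
\end{theorem}

\begin{theorem}[Characterization of HIIP]\label{hyp}
Let $\cD$ be a decomposition of the plane and $\theta\in(0,\pi)^E$. An HIIP realizes $(\cD,\theta)$ if and only if \textup{(C1)} and \textup{(C2)} hold and
\begin{itemize}
\item[(H)] every infinite set $A\subset F$ with $\theta(\delta A)<\infty$ is transient.
\end{itemize}
The HIIP is unique up to isometry.
\end{theorem}

Condition (H) applies to $A=F$, so the two types exclude each other. Uniqueness in Theorem \ref{hyp} is B\"ucking's result. Uniqueness in Theorem \ref{par} is new when $\inf\theta=0$. It says that the Delaunay tessellation of any discrete subset of the plane with bounded Voronoi cells is determined, up to similarity, by its combinatorics and intersection angles.

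Some extra condition is unavoidable: Example \ref{ex} satisfies (C1) and (C2) but is realized by no IIP at all. When the metric $d$ is complete, the extra conditions only select the type.

\begin{corollary}\label{complete}
Let $\cD$ be a decomposition of the plane in which every ray has infinite length. Then $(\cD,\theta)$ is realized by a PIIP or an HIIP if and only if \textup{(C1)} and \textup{(C2)} hold. The type is parabolic exactly when $F$ is recurrent. If $\inf\theta>0$, it is parabolic exactly when $G$ is VEL-parabolic.
\end{corollary}

The last statement is the equivalence between type and vertex extremal length conjectured in \cite{GHYZ}, with no bound on degrees and no uniform gap. The equivalence fails for general angles \cite{GYZ}. By the corollary, every counterexample satisfying (C1) and (C2) has $\inf\theta=0$.

\begin{theorem}[Existence with any number of ends]\label{ends}
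Let $\cD$ be an infinite decomposition of any domain in the sphere, and let $\theta$ satisfy \textup{(C1)}. Suppose that $\theta(\delta A)>2\pi$ whenever $A$ and $F\setminus A$ are connected and each has at least two elements. Then an IIP realizes $(\cD,\theta)$. In particular, if $\inf\theta>0$, an IIP exists if and only if \textup{(C1)} and \textup{(C2)} hold.
\end{theorem}

We make no uniqueness claim in Theorem \ref{ends}, and we do not study the convergence of the Ricci flow.

Our approach uses Thurston's correspondence between polyhedra and circle patterns. We approximate by maximal finite patterns, as Beardon and Stephenson \cite{BeS} did for circle packings. When angles tend to zero, arbitrarily many disks can nearly coincide, so the usual ring lemma and area estimates are not available. We replace them by a bound on the region that a short path of faces can occupy, and by two estimates for the energy $\cE$. The use of random paths as the dual of extremal length is classical \cite{LP}. The rigidity proof excludes a saddle by a planarity argument, in the tradition of Cauchy, Tutte \cite{Tu} and Schramm \cite{Sc}.

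The paper is arranged as follows. Section \ref{s2} contains the geometric lemmas, a maximum principle and the first energy estimate. Section \ref{s3} constructs infinite patterns and proves uniqueness in the plane. Section \ref{s4} returns to polyhedra, proves that the conditions are necessary, and gives the example.

\section{Definitions and preliminaries}\label{s2}

We assume (C1) and (C2) throughout Sections \ref{s2} and \ref{s3}. Every cycle then has length at least $2\pi$, so two points are joined by at most one path of length less than $\pi$. It follows that different tips contain disjoint rays. If two disjoint rays of total length $\epsilon$ are joined by a path of length $\alpha$, then some line of length at most $\alpha+\epsilon$ shares a tail with each.

\subsection{Ideal circle patterns}

Two overlapping disks meet at \emph{exterior angle} $\alpha$ if their inner normals at a common boundary point make the angle $\alpha$.

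\begin{definition}
A \emph{pattern} for $(\cD,\theta)$ consists of distinct points $z_f\in\hat{\mathbb C}$, $f\in F$, called \emph{sites}, and open round disks $D_v$, $v\in V$, such that:
\begin{itemize}
\item[(i)] no disk contains a site;
\item[(ii)] the \emph{sites of $v$}, namely the $z_f$ with $f\ni v$, lie on $\partial D_v$ in the counterclockwise order of the faces around $v$;
\item[(iii)] for each edge $e=vw$, the disks $D_v$ and $D_w$ meet at exterior angle $\theta_e$.
\end{itemize}
\end{definition}

The disks at a site cover a punctured neighborhood of it. The arc of $\partial D_v$ between the two sites of the edge $vw$ lies in $D_w$. Hence $\overline{D_v}$ contains no accumulation point of sites, and no sites except those of $v$.

If $D_v$ is bounded, let $c_v$ be its center, $r_v$ its radius and $\Pi_v$ the Euclidean convex hull of its sites. These are Delaunay polygons. They have disjoint interiors, and they surround each site all of whose disks are bounded. The \emph{chord} of an edge $e$ is the segment joining its two sites, and $\ell_e$ is the length of this chord. The \emph{half-angle} $\varphi_{vw}$ is half the angle subtended at $c_v$ by $\partial D_v\cap D_w$. For bounded disks,
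\begin{equation}\label{angles}
\varphi_{vw}+\varphi_{wv}=\pi-\theta_{vw},\qquad \sum_{w\sim v}\varphi_{vw}=\pi,\qquad \ell_{vw}=2r_v\sin\varphi_{vw},
\end{equation}
and $\varphi_{vw}$ is a strictly increasing function of $r_w/r_v$.

\begin{lemma}\label{GB}
Let the cycle $\gamma$ bound a finite set $B$ of faces. Suppose that $\infty$ is an accumulation point of sites, or a site $z_f$ with $f\notin B$. Then
\[
\theta(\gamma)=2\pi+2\sum\varphi_{vw},
\]
where the sum is over $v\in\gamma$ and edges $vw$ inside $\gamma$. We put $\varphi_{vw}=0$ if $D_v$ is a half-plane.
\end{lemma}
\begin{proof}
Sum the first identity in \eqref{angles} over the inner edges, the second over the inner vertices, and (C1) over $B$. Then apply Euler's formula.
\end{proof}

\subsection{Geometry of short paths}

Let $x$ be the point of the edge $vw$ at distance $t$ from $v$. Define $D_x$ by rotating $D_v$ through the angle $t$ towards $D_w$, keeping the two sites of $vw$ fixed. Then $D_x\subset D_v\cup D_w$. Write $r(x)$ for its radius and $\ell(x)=\ell_{vw}$.

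If $x$ is \emph{directed} towards $w$, its \emph{forward arc} is the arc of $\partial D_x$ obtained in this way from $\partial D_v\cap D_w$. For bounded disks, this arc has half-angle $\varphi(x)=\varphi_{vw}+t$. The reversed point $\bar x$ has the complementary arc, so $\varphi(\bar x)=\pi-\varphi(x)$. On arrival at a vertex, the forward arc splits into the forward arcs of the outgoing edges, and $\varphi$ splits into their half-angles.

For $\lambda<\pi$, the \emph{crescent} $L(x,\lambda)$ is the closed region swept out by rotating the forward arc through a further angle $\lambda$. Crescents are M\"obius invariant. If $D_x$ is bounded, then
\begin{equation}\label{cres}
\begin{gathered}
\infty\in L(x,\lambda)\iff\varphi(x)+\lambda\ge\pi,\\
\diam L(x,\lambda)\le \ell(x)/\sin\beta\quad\text{if }\varphi(x)+\lambda\le\beta\text{ and }\beta\in[\pi/2,\pi).
\end{gathered}
\end{equation}

\begin{lemma}\label{nest}
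If a path of length $t\le\lambda<\pi$ leads forward from $x$ to the directed point $y$, then $L(y,\lambda-t)\subset L(x,\lambda)$. Hence $L(x,\lambda)$ contains the sites of every vertex reached from $x$ by such a path.
\end{lemma}
\begin{proof}
This is clear along an edge. At a vertex, the forward arc is replaced by a subarc. Send a point of the complementary arc to $\infty$. The crescent becomes a convex circular segment over an interval. The crescent over a subinterval is its image under a contracting homothety centered on the interval, and so lies inside it.
\end{proof}

\begin{lemma}\label{short}
\begin{itemize}
\item[(a)] A path of length $\lambda\le\pi/4$ with bounded disks has a vertex $v$ such that all sites of its vertices lie within $4\lambda r_v$ of $\partial D_v$. In particular, these sites form a set of diameter at most $9r_v$.
\item[(b)] Let $x$ run along a tip $\xi$, and let $\lambda(x)$ be the remaining length. The crescents $L(x,\lambda(x))$ decrease to a set $L_\xi$, which is a point or a circular arc. In the second case, $D_x$ converges to a disk $D_\xi$ with $L_\xi\subset\partial D_\xi$, and the two sites of $x$ converge to the two distinct ends of $L_\xi$.
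\item[(c)] If the sites along both ends of a line converge to the same point, then the line has length greater than $\pi$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $v$ be the first vertex whose outgoing half-angle is at most $\pi/2$, or the last vertex if there is none. By \eqref{angles}, the edges of the path at $v$ have half-angles $\varphi\le\pi/2$ there. Their crescents of angle $\lambda$ lie within
\[
r_v\big(\tan\tfrac{\varphi+\lambda}2-\tan\tfrac\varphi2\big)\le4\lambda r_v
\]
of $\partial D_v$. Apply Lemma \ref{nest}.

(b) Fix $x_0$ with $\lambda(x_0)<\pi$, and put $\infty$ outside $\overline{D_{x_0}}\cup L(x_0,\lambda(x_0))$. All later disks are then bounded. The function $\varphi(x)+\lambda(x)$ is non-increasing and starts below $\pi$. So each crescent lies within $O(\lambda(x))$ of its forward arc. Thus the forward arcs converge to $L_\xi$, and their half-angles stay away from $\pi$. The assertions follow.

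(c) Suppose that the length is at most $\pi$, and put the limit point at $\infty$. By \eqref{cres}, $\varphi(x)+\lambda(x)\ge\pi$ at each directed point of the line. The inequality is strict, since the left side drops at the next vertex. Adding it for $x$ and $\bar x$ shows that the length exceeds $\pi$.
\end{proof}

The next lemma is a form of the ``roof'' construction of Epstein and Marden \cite{EM}.

\begin{lemma}\label{roof}
In a finite pattern on the sphere, if $D_x$ and $D_y$ meet at exterior angle $\alpha<\pi$, then $d(x,y)\le\alpha$.
\end{lemma}
\begin{proof}
As $u$ runs around $\partial f$, the inner normal of $D_u$ at $z_f$ turns once at unit speed. Moreover, $D_u$ is the largest disk without sites that has this normal at $z_f$, because its boundary contains a second site.

Send a common point of $\partial D_x$ and $\partial D_y$ to $\infty$. Both disks become supporting half-planes of the convex hull of the finite sites. Turn a supporting half-plane from one to the other, through the angle $\alpha$. While it touches $z_f$, follow the point $u\in\partial f$ with the same normal. When it touches two sites it equals $D_u$, so the pieces join continuously. They form a curve of length $\alpha$ from $x$ to $y$.
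\end{proof}

\subsection{A maximum principle}

For a disk $D_v$ in a round disk $U$, let $r_v^U$ be its hyperbolic radius in $U$. The following discrete Schwarz lemma is known \cite{BeS,He,Bu}. We include the short proof.

\begin{lemma}\label{schwarz}
Let $\cP,\cP'$ be patterns with the same edges and angles at each vertex of a finite set $W$, and let $U,U'$ be open round disks. Suppose that $\overline{D_v}\subset U$ and $\overline{D'_v}\subset U'$ for $v\in W$. Suppose also that $\overline{D_w}\not\subset U$ and $D'_w\subset U'$ for each neighbor $w\notin W$ of $W$. Then $r'^{\,U'}_v\le r^U_v$ on $W$.
\end{lemma}
\begin{proof}
For hyperbolic radii $a$ and $b\le\infty$, the hyperbolic half-angle $\psi(a,b)$ satisfies
\[
\sin\theta\cot\psi=\sinh a\coth b-\cosh a\cos\theta.
\]
It decreases strictly in $a$ and increases in $b$. The sum $\psi(a,b)+\psi(b,a)$ is $\pi-\theta$ minus the area of a triangle with sides $a,b$ and included angle $\theta$, so it decreases strictly in both variables. If $\overline{D_w}\not\subset U$, then $D_w$ contains the horodisk tangent to it at a site of $vw$. In that case the half-angle at $v$ is at least $\psi(r^U_v,\infty)$.

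Let $S\subset W$ be the set where the conclusion fails. Each edge at $S$ contributes strictly less to the sum of the half-angles at $S$ in $\cP'$ than in $\cP$. Both sums equal $\pi|S|$, so $S$ is empty.
\end{proof}

\subsection{Rays of finite energy}

\begin{lemma}\label{energy}
Let $G'$ be obtained from $G$ by deleting finitely many vertices, and suppose that the disks of $G'$ lie in a bounded set. Then the measure $\mu$ with density $\ell$ on $G'$ has finite energy.
\end{lemma}
\begin{proof}
All paths in this proof lie in $G'$. Let $B(x)$ be the set reached from $x$ by paths of length at most $\rho$, and let $R(x)=\sup_{B(x)}r$. Call a directed point \emph{acute} if $\varphi\le\pi/2$.

\emph{Step I: the set reached forward from an acute point $x$ within length $\rho$ has measure at most $4\ell(x)$.}
Put $g(s)=s/\sin s$ and fix $t\le\rho$. Follow all paths of length $t$ from $x$. Give a point with remaining length $\lambda$ the weight
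\[
\ell\,g(\varphi+\lambda)=2r\varphi\,\frac{g(\varphi+\lambda)}{g(\varphi)}.
\]
The weight is constant along edges. The last quotient increases with $\varphi$, since $\log g$ is convex. So the total weight does not increase when $\varphi$ splits at a vertex. The sum of $\ell$ over the ends of the paths is therefore at most $\ell(x)g(3\pi/4)\le4\ell(x)$. Integrate in $t$.

\emph{Step II: $\mu(B(x))\le CR(x)$ for $x$ inside an edge, with $C$ absolute.}
Consider either direction at $x$. If it is acute, use Step I. Otherwise follow, for length at most $\rho$, the path that takes the outgoing edge with half-angle greater than $\pi/2$ as long as there is one. This path has measure at most $2\rho R(x)$. The other outgoing edges at its vertices are acute, and their half-angles add up to at most $\pi+\rho$. Their chords have total length at most $2(\pi+\rho)R(x)$, and Step I applies to them.

\emph{Step III: $\int R\,d\mu<\infty$.}
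Discard the countably many $t$ that are radii of vertices or minima of $r$ on edges. If $r(x)\le t<R(x)$, follow a path of length at most $\rho$ to $x$ from a point where $r>t$. At the first point $y$ with $r(y)=t$, the radius $\ell/(2\sin\varphi)$ is decreasing, so $y$ is acute. By Step I,
\[
\mu\{R>t\}\le\mu\{r>t\}+4\sum_{r(y)=t}\ell(y).
\]
Along an edge $vw$, the center of $D_x$ moves from $c_v$ to $c_w$ with speed $r/\sin\varphi$. So the integral of $r$ and the total variation of $r$ over the edge are both at most $|c_v-c_w|$. Integration in $t$ gives
\[
\int R\,d\mu\le5\sum_{vw}\ell_{vw}|c_v-c_w|.
\]
Each term of the sum is four times the area of the triangle $c_vc_wz_f$, where $z_f$ is a site of $vw$. This triangle lies in the Voronoi cell of $z_f$, and triangles with the same apex occupy disjoint ranges of directions. So the triangles have disjoint interiors in a bounded set, and the sum is finite.

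Steps II and III bound the measure of the pairs joined within $G'$. Any other pair at distance at most $\rho$ has both points in sets $B(v)$ with $v$ adjacent to a deleted vertex. There are finitely many such sets, each of finite measure.
\end{proof}

We use Lemma \ref{energy} as follows. Fix a direction, and let $\Omega$ be the union of the polygons of $G'$. Take a straight line in this direction that avoids the sites, and follow it from a point of $\Pi_v$ until it first leaves $\Omega$. It meets each polygon in an interval. If it crosses infinitely many polygons, they form a ray in $G'$, which we call a \emph{straight ray}. The lines that cross the chord of $e$ have measure at most $\ell_e$. Hence:
\begin{equation}\label{straight}
\parbox{0.83\textwidth}{\emph{any family of parallel straight rays from $\Pi_v$ that has positive measure defines a random ray of finite energy.}}
\end{equation}

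\section{Infinite ideal circle patterns as limits}\label{s3}

\subsection{The finite approximations}\label{approx}

Consider a face of a plane graph with boundary cycle $u_1\dots u_k$, and put $\theta_i=\theta_{u_iu_{i+1}}$. To \emph{cap} the face, add vertices $t_1,\dots,t_k$ and $o$ inside it. Join $t_i$ to $u_i$ and $u_{i+1}$ by edges of length $\pi-\theta_i/2$, and to $o$ by an edge of length $\theta_i/2$. The new faces are the triangles $u_it_iu_{i+1}$ and the quadrilaterals $q_i=o\,t_{i-1}u_it_i$. Each has perimeter $2\pi$.

\begin{lemma}\label{cap}
Let $H$ be a plane graph whose faces are bounded by cycles. Suppose that every cycle has length at least $2\pi$, with equality only for boundaries of faces. Cap all faces of perimeter greater than $2\pi$. Then the result satisfies \textup{(C1)} and \textup{(C2)}.
\end{lemma}
\begin{proof}
Each route $o\,t_i\,u$ from a cap vertex to $H$ has length $\pi$. So a cycle through $o$ either bounds a quadrilateral or is longer than $2\pi$.

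Now take a cycle that avoids the cap vertices but uses some $t_i$. If it has just two vertices in $H$, and uses only $t$-vertices between them, then it bounds a triangle or has length $4\pi-2\theta_i>2\pi$. Otherwise, replacing each $u_it_iu_{i+1}$ by the edge $u_iu_{i+1}$ gives a strictly shorter cycle of $H$.
\end{proof}

Exhaust $F$ by finite connected sets $F_n$ with $|F_n|\ge2$. Let $G_n$ be the union of the boundaries of their faces. This is a 2-connected graph on the sphere. Let $\hat G_n$ be its capping as in Lemma \ref{cap}. Each new face meets $G_n$ in one vertex or one edge, so $\hat G_n$ satisfies our standing assumptions. Theorem \ref{rivin} gives a finite pattern $\cP_n$ for $\hat G_n$, with sites $z^n_f$ and disks $D^n_x$.

Every excursion from $G_n$ through new vertices is longer than $\pi$. So Lemma \ref{roof} gives, for $x,y\in G_n$,
\begin{equation}\label{roofn}
d(x,y)\le\alpha\quad\text{if $D^n_x$ and $D^n_y$ meet at exterior angle }\alpha<\pi.
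\end{equation}
The same holds for non-degenerate limits of these disks.

Normalize the $\cP_n$ by M\"obius maps, and pass to a subsequence along which every $z^n_f$ has a limit $z_f$. An edge \emph{collapses} if its two sites have the same limit.

\begin{lemma}\label{collapse}
\begin{itemize}
\item[(a)] If no edge collapses, then $\cP_n$ converges to a pattern for $(\cD,\theta)$.
\item[(b)] Let $A$ be a component of $\{f:z_f=p\}$. Along a subsequence, the disks $D^n_x$ with $x\in\delta A$ converge to disks through $p$. Their inner normals at $p$ cover a set of directions of measure $\theta(\delta A)$. In particular, $\theta(\delta A)\le2\pi$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Consecutive sites of $v$ have distinct limits. By cyclic order, all its sites have distinct limits, and $D^n_v$ converges to a disk. Conditions (i)--(iii) pass to the limit. The $z_f$ are distinct, because a punctured neighborhood of $z^n_f$ of fixed size is covered by disks.

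(b) An edge of $\delta A$ has one site tending to $p$ and one tending elsewhere. So its disks subconverge, and the normal at $p$ turns at unit speed along the edge. If $x$ and $y$ give the same normal, then the angle between $D^n_x$ and $D^n_y$ tends to zero. By \eqref{roofn}, $x=y$.
\end{proof}

\begin{lemma}\label{bond}
Normalize $\cP_n$ by fixing three sites of one vertex $v_0$. If an edge collapses, then there are $A$ as in Lemma \ref{collapse}(b) and a set $B$ with $\delta B\subset\delta A$, such that $B$ and $F\setminus B$ are connected and each has at least two elements. Two of the fixed sites belong to $B$.
\end{lemma}
\begin{proof}
Let $A$ be the component containing the two faces of the collapsed edge. The faces at $v_0$ that lie in $A$ form a cyclic interval, possibly empty. The others form a connected set containing two of the fixed sites. Let $B$ be its component in $F\setminus A$.
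\end{proof}

For the rest of this section, $\cD$ is a decomposition of the plane. We choose $F_n$ with connected complement, so that $G_n$ is a disk with a single cap.

\subsection{Convergence in hyperbolic background geometry}\label{hypsec}

Normalize $\cP_n$ so that $D^n_o$ is the exterior of the unit disk $\U$, and $z^n_{f_0}=0$ for a fixed face $f_0$. By Lemma \ref{roof}, all disks of $G_n$ lie in $\U$. The disk of a boundary vertex $u_i$ is tangent to $\partial\U$ at the site of $q_i$. The closed disks of the inner vertices lie in $\U$. By Lemma \ref{schwarz}, the hyperbolic radius of $D^n_v$ is eventually non-increasing in $n$. So, along a subsequence, every $z^n_f$ converges to a point $z_f\in\U$. Edges may collapse at this stage.

\begin{proposition}\label{key}
\begin{itemize}
\item[(a)] Let $\omega$ be a random ray of finite energy and infinite length. Almost surely, the points $z_f$ along $\omega$ converge to a point of $\partial\U$.
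\item[(b)] For each $p\in\U$ there is $\epsilon>0$ such that $\{f:|z_f-p|<\epsilon\}$ is recurrent.
\end{itemize}
\end{proposition}
\begin{proof}
(a) Put $\sigma=\rho/4$. Let $R_n(x)$ be the largest Euclidean radius $r^n_v$ over $v\in G_n$ with $d(v,x)\le\sigma$, and let it be $0$ if there is no such vertex. We claim that, for every measure $\mu$,
\begin{equation}\label{dual}
\int R_n\,d\mu\le C\,\cE(\mu)^{1/2},\qquad C=C(\rho).
\end{equation}
Go through the vertices of $G_n$ in order of decreasing radius. Select each one that is farther than $\sigma$ from all those already selected. Then $\{R_n>0\}$ splits into disjoint sets $X_s$, one for each selected $s$, such that $X_s$ lies within $2\sigma$ of $s$ and $R_n\le r^n_s$ on $X_s$. Each $X_s$ has diameter at most $\rho$, so $\sum\mu(X_s)^2\le\cE(\mu)$.

Shrink each selected disk about its center by a small factor $\kappa$. If two shrunken disks meet, then the original ones meet at exterior angle $O(\kappa)$, since neither contains the other. For small $\kappa=\kappa(\sigma)$ this contradicts \eqref{roofn}. Hence $\sum(r^n_s)^2\le\kappa^{-2}$, and \eqref{dual} follows from the Cauchy--Schwarz inequality.

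Parametrize $\omega$ by length, and let $\mu_T$ be the expected length measure of $\omega[T,\infty)$. By dominated convergence, $\cE(\mu_T)\to0$ as $T\to\infty$. Follow $\omega$ from time $T$ to the first boundary vertex of $G_n$, and cut time into intervals of length $\sigma$. Adjacent vertices share sites. So by Lemma \ref{short}(a), the sites in $\cP_n$ of the vertices visited form a set of diameter at most
\[
\frac9\sigma\int_T^\infty R_n(\omega(t))\,dt.
\]
This set meets $\partial\U$. Let $Z_T$ be the set of limit sites of the vertices visited after time $T$. By Fatou's lemma and \eqref{dual}, the expectation of $\diam Z_T+\dist(Z_T,\partial\U)$ is at most $C'\cE(\mu_T)^{1/2}$. This proves (a).

(b) In view of (a), it suffices to exclude three tips frequenting the set. Suppose that there are three. Choose disjoint rays in them, each of length less than $\epsilon$, and each starting with an edge whose limit sites are within $\epsilon$ of $p$. For large $n$, follow each ray to the boundary of $G_n$. Lemma \ref{short}(a) gives a disk on each ray whose radius lies in $[(1-|p|)/10,1]$ and whose boundary passes within $5\epsilon$ of $p$.

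Among three disks with $p$ on their boundaries, two meet at exterior angle at most $2\pi/3$. By compactness, if $\epsilon$ is small, two of our disks meet at angle at most $0.7\pi$. By \eqref{roofn}, two of the tips are then the ends of a line of length at most $0.8\pi$.

Let $x$ be a point on an edge of this line whose limit sites are within $\epsilon$ of $p$. Let $\lambda,\bar\lambda$ be the lengths of the two parts of the line at $x$. For large $n$, both crescents $L(x,\lambda)$ and $L(\bar x,\bar\lambda)$ of $\cP_n$ meet $\partial\U$. However,
\[
\varphi(x)+\lambda+\varphi(\bar x)+\bar\lambda\le1.8\pi.
\]
By \eqref{cres}, one of the crescents has diameter at most $2\epsilon/\sin(0.9\pi)<7\epsilon$. This is a contradiction if $8\epsilon<1-|p|$.
\end{proof}

\begin{lemma}\label{tile}
Suppose that the disks of a pattern lie in $\U$ and that its sites do not accumulate in $\U$. Then only finitely many polygons have diameter above any given positive number, the polygons cover $\U$, and the sites accumulate at every point of $\partial\U$.
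\end{lemma}
\begin{proof}
Infinitely many polygons of definite size would give a limit disk in $\U$ with two boundary points on $\partial\U$. That disk is $\U$ itself, which contains sites; this is impossible. So the union of the polygons is closed in $\U$. It is also open, and hence equals $\U$. The last assertion follows.
\end{proof}

\begin{proposition}\label{hypex}
If \textup{(H)} holds, then $\cP_n$ subconverges to a pattern in $\U$ whose sites accumulate exactly on $\partial\U$.
\end{proposition}
\begin{proof}
\emph{Step I: no edge collapses.}
Otherwise Lemma \ref{collapse}(b) gives a connected set $A$ with $|A|\ge2$ and $\theta(\delta A)\le2\pi$, whose sites all tend to one point of $\U$. If $A$ is finite, its outer boundary violates (C2). If $A$ is infinite, (H) contradicts Proposition \ref{key}(b). So the limit is a pattern. Let $\Omega$ be the union of its polygons.

\emph{Step II: for each $c>0$, only finitely many tips have $\diam L_\xi\ge c$.}
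Otherwise there are two such tips $\xi,\xi'$ for which the disks $D_\xi,D_{\xi'}$, and the midpoints of $L_\xi,L_{\xi'}$, are as close as we wish. By \eqref{roofn}, they are the ends of a line of arbitrarily small length $\lambda$.

Take $x$ far out on this line, directed towards $\xi$. Since $r(x)\le1$, we have $\varphi(x)\ge c/3$. Therefore $L(\bar x,\lambda)$ lies within $C(c)\lambda$ of the forward arc of $\bar x$. This crescent contains $L_{\xi'}$. But the midpoint of $L_\xi$ is at distance at least $c/3$ from that arc. So the two midpoints are not close, a contradiction.

\emph{Step III: the sites do not accumulate at any $p\in\U$.}
By \eqref{straight} and Proposition \ref{key}(a), almost every horizontal or vertical straight line has the following property: each straight ray on it that ends inside $\U$ has finite length. Choose a small rectangle $Q$ about $p$ whose sides lie on such lines.

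Consider a component of the intersection of a side with $\Omega$. At each end it either reaches a corner in $\Omega$, or it determines a tip $\xi$ whose chords meet $Q$. The crescents along $\xi$ meet $\partial\U$, being limits of those in $\cP_n$. Hence $\diam L_\xi\ge\dist(Q,\partial\U)$. Different components of one side determine different tips, since a straight line meets a chord only once. By Step II there are finitely many components, and each crosses edges of finite total length.

Thus $A=\{f:z_f\in Q\}$ satisfies $\theta(\delta A)<\infty$. For small $Q$, Proposition \ref{key}(b) shows that $A$ is recurrent. By (H), $A$ is finite. Lemma \ref{tile} completes the proof.
\end{proof}

\subsection{Convergence in Euclidean background geometry}

\begin{proposition}\label{parex}
If conditions \textup{(1)--(3)} of Theorem \ref{par} hold, then there is a pattern whose sites have exactly one accumulation point.
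\end{proposition}
\begin{proof}
Normalize as in Lemma \ref{bond}.

\emph{Step I: no edge collapses.}
Suppose that an edge collapses to a point $p$, which we may take to be finite, and let $B$ be given by Lemma \ref{bond}. Since $B$ and its complement are connected, $\delta B$ is a cycle or a line. Its length is at most $2\pi$, so by (C2) it is a line. By (2), its length exceeds $\pi$.

The normals in Lemma \ref{collapse}(b) are therefore not contained in a closed half circle. So finitely many of the limit disks cover a punctured neighborhood of $p$. Consequently there are $\epsilon_0>0$ and $\epsilon_n\to0$ such that $\cP_n$ has no site in the annulus $\epsilon_n<|z-p|<\epsilon_0$. Fix $e\in\delta B$. For small $\epsilon_0$, the two sites of $e$ are on opposite sides of the annulus, and there are at least two sites on each side.

Consider the polyhedron of $\cP_n$ in the Klein model, with the circle $|z-p|=\sqrt{\epsilon_n\epsilon_0}$ as the equator. All its vertices tend uniformly to the two poles. The equatorial plane cuts it in a convex polygon, which corresponds to a cycle $\gamma_n$ of $\hat G_n$. This cycle contains $e$ and does not bound a face. The polygon shrinks to the center, where the Klein metric is Euclidean, and the edges through its vertices become vertical. So the exterior dihedral angle at each of these edges is $1+o(1)$ times the exterior angle of the polygon, uniformly. Hence $\theta(\gamma_n)\to2\pi$.

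A cycle through both $e$ and $o$ has length at least $2\pi+\theta_e$. So $o\notin\gamma_n$ for large $n$. Replace each $u_it_iu_{i+1}$ in $\gamma_n$ by $u_iu_{i+1}$. This gives a cycle of $G$ through $e$ that is no longer than $\gamma_n$. It either equals $\gamma_n$ or reaches the boundary of $G_n$, so for large $n$ it does not bound a face. This contradicts (1).

\emph{Step II: the limit pattern has one accumulation point.}
Send a site to $\infty$. Its disks become half-planes, whose complement is a compact convex polygon $Q$. Let $\Omega\subset Q$ be the union of the polygons of the other vertices. Finitely many of these cover a neighborhood of $\partial Q$ in $Q$. A very large disk that omits the corners of $Q$ can meet $Q$ only near $\partial Q$. So the radii of the other disks are bounded, and \eqref{straight} applies.

The open set $\Omega\cup(\hat{\mathbb C}\setminus Q)$ is homeomorphic to the plane. Its complement $X$ is therefore non-empty, compact and connected. It contains every accumulation point of sites. Suppose that $X$ is not a point.

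Take any direction in which the lines meeting $X$ have positive measure; at most one direction is excluded. Almost every such line gives two disjoint straight rays ending on $X$, one from each side. By (3) and \eqref{straight}, almost all of these rays have finite length. By (3) again, there are exactly two tips $\xi,\xi'$. Let $\sigma_\xi,\sigma_{\xi'}\subset X$ be the limits of their chords, which exist by Lemma \ref{short}(b). Almost every line that meets $X$ meets both. So $\sigma_\xi$, $\sigma_{\xi'}$ and $X$ have the same projection in all these directions. It follows that $\sigma_\xi=\sigma_{\xi'}$ is a non-degenerate segment.

The bounded disks $D_\xi$ and $D_{\xi'}$ now have two common boundary points, so they meet at exterior angle less than $\pi$. By \eqref{roofn}, there is a line of length less than $\pi$. This contradicts (2).
\end{proof}

\subsection{Uniqueness in the plane}

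\begin{proposition}\label{rigid}
Let $\cP,\cP'$ be patterns for $(\cD,\theta)$ whose sites accumulate only at $\infty$. Then they differ by a similarity.
\end{proposition}
\begin{proof}
For $b\in\mathbb C$, let $r^b_v$ be the radius of the image of $D'_v$ under $z\mapsto1/(z-b)$, with $r^b_v=\infty$ if $b\in\overline{D'_v}$. Put
\[
h_b(v)=\log(r^b_v/r_v)\in(-\infty,\infty].
\]
We show that $h_b$ has a saddle for some $b$ unless the patterns are similar, and then that saddles cannot occur.

\emph{Step I: a flow.}
Let $\tau_{vw}$ be the circular arc that bisects the lens $D'_v\cap D'_w$. Orient it like the counterclockwise arc $\partial D'_v\cap D'_w$. In the hyperbolic metric of $D'_v$, it lies between that arc and the geodesic with the same ends. So the arcs $\tau_{vw}$, $w\sim v$, form a positively oriented Jordan curve. We call $b$ \emph{generic} if it lies on none of these arcs and on none of the circles. For generic $b$, define
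\[
J_b(v,w)=\varphi_{vw}-\varphi'_{vw}+\int_{\tau_{vw}}d\arg(z-b).
\]
By \eqref{angles}, $J_b$ is antisymmetric, and $\sum_wJ_b(v,w)$ is $0$ or $2\pi$. In the second case we call $v$ a \emph{source}.

The derivative of $1/(z-b)$ has argument $\pi-2\arg(z-b)$. So if $b\notin\overline{D'_v}$, then $J_b(v,w)=\varphi_{vw}-\varphi^b_{vw}$, where $\varphi^b$ is the half-angle in the inverted pattern. If in addition $b\in D'_w$, then $\varphi^b_{vw}>\pi-\theta_{vw}>\varphi_{vw}$. Hence
\begin{equation}\label{sign}
J_b(v,w)\text{ has the sign of }h_b(v)-h_b(w)\text{ unless both values are infinite.}
\end{equation}

\emph{Step II: a good pole.}
Choose a generic point $a$ inside a polygon of $\cP'$, and a small closed disk $N$ about $a$ inside that polygon. The disks of $\cP'$ that meet $N$ have bounded radii, since a limit half-plane would contain a vertex of the polygon. So there are finitely many of them. After the inversion at $a$, all other disks lie in one fixed bounded disk $U'$.

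Let $v$ be far away, and suppose first that $r_v\le|c_v|/4$. Apply Lemma \ref{schwarz} to $\cP$ and the inverted pattern, where $U$ is the disk of radius $|c_v|/2$ about $c_v$, and $W$ consists of the vertices whose closed disks lie in $U$. It gives $r^a_v\le Cr_v/|c_v|$. If $r_v>|c_v|/4$, the same bound holds because $r^a_v$ is bounded. Therefore $h_a(v)\to-\infty$ as $v$ leaves every finite set.

Take a component of $\{h_a>-M\}$ and fill in its finite complementary components. This gives arbitrarily large finite sets $W\subset V$ such that $W$ and $V\setminus W$ are connected and, by \eqref{sign}, $J_a>0$ on each edge leaving $W$. The chords dual to these edges form a cycle.

On these edges, the lens omits $a$, so $\tau_{vw}$ may be replaced by the chord in the definition of $J_a$. Since $a$ lies in exactly one polygon, the total flux of $J_a$ out of $W$ is $2\pi$. Moreover, the arcs $\tau_{vw}$ tend to $\infty$. Indeed, after the inversion at $a$, each far arc lies in the disk that has its chord as a diameter.

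Now fix any generic $b$. Let $\psi$ be the branch of $\arg\frac{z-b}{z-a}$ near $\infty$ that vanishes at $\infty$. On the edges leaving a large $W$, the difference $J_b-J_a$ is the increment of $\psi$ along $\tau_{vw}$. These increments telescope, with two consequences:
\begin{itemize}
\item[(i)] the flux of $J_b$ out of $W$ is $2\pi$, so $W$ contains exactly one source of $J_b$;
\item[(ii)] the flux of $J_b$ through any set of consecutive edges leaving $W$ is at least $-o(1)$, uniformly as $W$ exhausts $V$.
\end{itemize}

\emph{Step III: producing a saddle.}
Suppose that the patterns are not similar. Then they are not M\"obius equivalent, and some four sites $z_1,\dots,z_4$ of one of the following two kinds have different cross-ratios in $\cP$ and $\cP'$. Either they are sites of one vertex $v=w$, in cyclic order; or $z_1,z_3$ are the sites of an edge $vw$, while $z_2$ is a site of $v$ and $z_4$ is a site of $w$. For otherwise one M\"obius map would match the sites of each vertex, and adjacent vertices would give the same map.

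Move $\cP'$ by a M\"obius map so that $z_1,z_3,D_v,D_w$ agree in the two patterns. The maps that preserve these data slide $z_2'$ and $z_4'$ along their arcs from $z_1$ to $z_3$. Since the cross-ratios differ, we can place one of them ahead of its partner in $\cP$ and the other behind. The four arcs of $\partial(D_v\cup D_w)$ between the four sites are then alternately longer and shorter than in $\cP$. So each arc contains the arc of an edge whose half-angle has changed in the corresponding sense.

Let $b$ be the point that our M\"obius map sends to $\infty$, perturbed slightly so that it is finite and generic. By \eqref{sign}, there are four edges leaving $\{v,w\}$, in cyclic order, whose other ends $u_1,\dots,u_4$ satisfy
\[
h_b(u_1),\,h_b(u_3)>\max\{h_b(v),h_b(w)\}=:c,\qquad h_b(u_2),\,h_b(u_4)<\min\{h_b(v),h_b(w)\}.
\]
Here $c$ is finite. The first and third edges carry flux at least some $m>0$ into $\{v,w\}$.

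\emph{Step IV: the contradiction.}
Take a large $W$ as in Step II. For $i=1,3$, let $T_i$ be the component of $W\cap\{h_b>c\}$ that contains $u_i$. If $T_1=T_3$, then some cycle in $T_1\cup\{v,w\}$ encloses $u_2$ or $u_4$. The minimum of $h_b$ inside this cycle is attained at a vertex that has a neighbor with a larger value. By \eqref{sign}, the total flux out of that vertex is negative, which is impossible. So $T_1\ne T_3$.

Let $S_i$ be the component of $W\setminus T_i$ that contains $v$, and put $T_i'=W\setminus S_i$. The set $T'_i$ is connected. We have $T_3\subset S_1$ and $T_1\subset S_3$, so $T_1'$ and $T_3'$ are disjoint. By (i), one of them, say $T_1'$, contains no source.

Every edge from $T_1'$ to $S_1$ goes from $\{h_b>c\}$ to $\{h_b\le c\}$. So the flux from $T_1'$ to $S_1$ is at least $m$. Since $T_1'$ and $S_1$ are connected, planarity shows that the edges from $T_1'$ to $V\setminus W$ are consecutive. By (ii), the total flux out of $T_1'$ is at least $m-o(1)>0$. This is impossible without a source.
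\end{proof}

\section{Ideal hyperbolic polyhedra}\label{s4}

\subsection{Correspondence}

Suppose that an IIP realizes $(\cD,\theta)$. After a reflection if necessary, its ideal vertices and the disks cut off by its face planes form a pattern. Given a cycle of $G$, take the convex hull of the sites of its vertices. This finite polyhedron has the faces and edges corresponding to the cycle. So Theorem \ref{rivin} shows that (C1) and (C2) are necessary.

Conversely, given (C1) and a pattern, the sites are isolated, each $\partial D_v$ spans a supporting plane of their convex hull, and these planes close up around each site. So the convex hull realizes $(\cD,\theta)$.

\begin{proof}[Proof of Theorem \ref{ends}]
The hypothesis implies (C2), so the patterns $\cP_n$ exist. Normalize them as in Lemma \ref{bond}. A collapsed edge would give a set $B$ with $\theta(\delta B)\le2\pi$, contrary to the hypothesis. So Lemma \ref{collapse}(a) gives a pattern. If $\inf\theta>0$, an infinite $\delta A$ has infinite length, and the hypothesis reduces to (C2).
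\end{proof}

\subsection{Parabolic polyhedra}

\begin{proof}[Proof of Theorem \ref{par}]
Sufficiency and uniqueness are Propositions \ref{parex} and \ref{rigid}. For necessity, take a pattern whose sites accumulate only at $\infty$.

Let $\gamma$ be a cycle through $e$ that does not bound a face, and let $f$ be the face at $e$ inside $\gamma$. Some edge of $f$ lies inside $\gamma$ and has an end on $\gamma$. By Lemma \ref{GB}, $\theta(\gamma)-2\pi$ is at least twice the smallest half-angle on the edges of the two faces at $e$. This proves (1). Condition (2) is Lemma \ref{short}(c).

For (3), normalize $\cP_n$ as in Section \ref{hypsec}. Apply Lemma \ref{schwarz} with $U=\{|z|<t\}$ and $\cP'=\cP_n$, where $W$ consists of the vertices whose closed disks lie in $U$. Let $n\to\infty$ and then $t\to\infty$. The hyperbolic radius of each $D^n_v$ tends to zero, so every $z^n_f$ tends to $0$. By Proposition \ref{key}(b), $F$ is recurrent.
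\end{proof}

\subsection{Half-infinite polyhedra}

\begin{proof}[Proof of Theorem \ref{hyp}]
Sufficiency is Proposition \ref{hypex}. Let $\cP$ be a pattern in $\U$ whose sites accumulate exactly on $\partial\U$. Its closed disks lie in $\U$, and Lemma \ref{tile} applies.

\emph{Step I: $\cP_n$ converges to $\cP$, up to isometries of $\U$.}
Lemma \ref{schwarz}, applied to the inner vertices of $G_n$, shows that the hyperbolic radii in $\cP_n$ are at least those in $\cP$. Applied in the other direction with $U=\{|z|<t\}$ and $t\to1$, it shows that their limits are at most those in $\cP$. The radii and angles determine the pattern. This proves convergence, and also uniqueness. In particular, \eqref{roofn} holds in $\cP$.

\emph{Step II: different tips have different limit points.}
By Lemmas \ref{tile} and \ref{short}(b), the sites along a tip converge to a point of $\partial\U$. Pass to the upper half-plane with this point at $\infty$. Let $x$ run along the tip, with remaining length $\lambda(x)$. By \eqref{cres}, $\varphi(\bar x)\le\lambda(x)$, so $\ell(x)\le2\lambda(x)r(x)$.

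Fix a vertex $v$ on the tip with remaining length less than $\pi/2$. By Lemma \ref{nest} and \eqref{cres}, its sites lie within $\ell(x)$ of the sites of $x$. Hence $\ell(x)$ and $r(x)$ tend to infinity, and the center $c(x)$ of $D_x$ satisfies $|c(x)|\le(1+o(1))r(x)$. Since $\operatorname{Im}c(x)\ge r(x)$, we get $c(x)/r(x)\to i$.

If two tips had the same limit, we could choose disks of equal large radius on them. These disks would meet at an arbitrarily small angle. By \eqref{roofn}, the tips would be the ends of a line of length less than $\pi$, contradicting Lemma \ref{short}(c).

\emph{Step III: the complement of $A$.}
Let $A$ be infinite with $\theta(\delta A)<\infty$. Each finite component of $A$ or of its complement uses length at least $2\pi$ of $\delta A$, so there are finitely many of them. Pass to an infinite component of $A$, and add its finite complementary components. We may thus assume that $A$ is connected and that all components $B_j$ of $F\setminus A$ are infinite.

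The sets $\gamma_j=\delta B_j$ are edge-disjoint lines with $\sum\theta(\gamma_j)<\infty$. No vertex belongs to faces of two different $B_j$. Otherwise a curve through that vertex and through $A$ would be a Jordan curve separating two infinite sets.

By Step II, the ends of all the $\gamma_j$ have distinct limits. Joining the midpoints of the chords of $\gamma_j$ gives a crosscut of $\U$, which separates the sites of $B_j$ from all other sites. Let $I_j\subsetneq\partial\U$ be the closed arc on the side of $B_j$. These arcs are pairwise disjoint.

\emph{Step IV: the arcs do not have full measure.}
Let $\operatorname{hm}(z,I)$ denote harmonic measure in $\U$. We claim that
\begin{equation}\label{hm}
2\pi\operatorname{hm}(z_f,I_j)\le\theta(\gamma_j)\qquad\text{for all }f\in A.
\end{equation}
Follow $\gamma_j$ from a fixed edge in both directions, up to the first boundary vertices of $G_n$. By Lemma \ref{nest} and Step I, the points where the disks of these two vertices touch $\partial\U$ converge to the ends of $I_j$. In particular, the two vertices are not adjacent for large $n$. Close the path through $o$ so that the quadrilaterals at both vertices lie on the side of $B_j$. The resulting cycle has length at most $\theta(\gamma_j)+2\pi$.

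Apply Lemma \ref{GB} to this cycle in $\cP_n$, with $z^n_f$ sent to $\infty$. The terms at $o$ alone contribute $2\pi$ times the harmonic measure, from $z^n_f$, of the arc between the two points of tangency. All other terms are non-negative. Letting $n\to\infty$ gives \eqref{hm}.

By Sierpi\'nski's theorem, a continuum is not a countable disjoint union of two or more non-empty closed sets. So $Y=\partial\U\setminus\bigcup I_j$ contains a point $y$. The sites of $A$ accumulate at $y$. Otherwise, by Lemma \ref{tile}, all sites near $y$ would belong to one $B_j$, and $y$ would lie in $I_j$.

Let $z_f\to y$ with $f\in A$. Each $\operatorname{hm}(z_f,I_j)$ tends to zero. By \eqref{hm} and dominated convergence, so does their sum. Hence $Y$ has positive length. This is also true if $A=F$.

\emph{Step V: $A$ is transient.}
There is a family of horizontal straight rays of positive measure, starting in one polygon and ending at distinct points of $Y$. Each of them frequents $A$. Otherwise, by Step III, all its late edges would be adjacent to a single $B_j$, and it would end on $I_j$.

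If a positive measure of these rays have infinite length, then $A$ is transient by \eqref{straight}. If not, they give uncountably many tips frequenting $A$.
\end{proof}

\subsection{Complete metrics and an example}

\begin{proof}[Proof of Corollary \ref{complete}]
There are no tips and no lines of finite length. By K\"onig's lemma, only finitely many cycles of bounded length pass through a given edge. So (C2) implies (1) of Theorem \ref{par}, and (2) is automatic.

The set $\delta A$ is an edge-disjoint union of cycles and lines. If its length is finite, it is therefore a finite set, and an infinite $A$ is then cofinite. So (H) says just that $F$ is transient. The first two assertions follow.

Now let $\inf\theta>0$, and choose $\rho<\inf\theta$. The energy of a random ray $\omega$ is then comparable to $\sum_v\mathbb P(v\in\omega)^2$. Recall that $G$ is VEL-parabolic if some non-negative $m\in\ell^2(V)$ has infinite sum along every ray \cite{HS}. In that case no random ray has finite energy, by the Cauchy--Schwarz inequality.

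Conversely, consider the paths with $n$ edges from a fixed vertex. Let $p_n$ have least $\ell^2$ norm in the convex hull of the indicator functions of their vertex sets. Then $p_n/\|p_n\|^2$ has sum at least $1$ along each such path. If $\|p_n\|$ is unbounded, the sum of a sparse subsequence of these functions shows that $G$ is VEL-parabolic. If it is bounded, a weak limit of the corresponding random paths is a random ray of finite energy.
\end{proof}

\begin{example}\label{ex}
Take a line with vertices $a_i$, $i\in\mathbb Z$. Give the edges $a_0a_{\pm1}$ length $\pi/2-1/4$, and give the edges $a_{\pm i}a_{\pm(i+1)}$ length $2^{-i-2}$ for $i\ge1$. The path from $a_{-i}$ to $a_i$ then has length $\pi-2^{-i}$. For each $i\ge1$, join $a_{-i}$ to $a_i$ by one arc above the line and one below it. Let each arc consist of two edges of length $\pi/2+2^{-i}$.

A cycle that uses exactly one arc has length $2\pi+2^{-i}$. A cycle that uses at least two arcs is also longer than $2\pi$. Cap every face. By Lemma \ref{cap}, we obtain a decomposition of the plane that satisfies (C1) and (C2).

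The cycles of length $2\pi+2^{-i}$ all contain the edge $a_0a_1$, and none bounds a face. If an IIP realized these data, we could put an accumulation point of its vertices at $\infty$. As in the proof of Theorem \ref{par}, Lemma \ref{GB} would then bound the lengths of these cycles away from $2\pi$. So no IIP exists, and the hypothesis $\inf\theta>0$ cannot simply be deleted from the existence theorem of \cite{GYZ}.
\end{example}

\end{document}
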